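\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\exend}{\unskip\nobreak\hfill$\blacktriangleleft$}
\newcommand{\act}{\curvearrowright}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{cexample}{Example~\ref{ex} (continued)}

\begin{document}

\title[A short proof of Lolk's theorem]{A short proof of Lolk's theorem on nuclearity and exactness of tame separated graph $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lolk showed that the tame $C^*$-algebra of a finitely separated graph is nuclear, or equivalently exact, precisely when the graph satisfies his Condition (N). We give a short proof of the full theorem. One ordering of the edges and their inverses, borrowed from the theory of $2$-satisfiability, replaces the decomposition of the graph on which the original proof rests.
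\end{abstract}

\maketitle

\section*{Introduction}

In a \textit{finitely separated graph} $(E,C)$, the edges ending at each vertex are divided into finite classes. Imposing the Cuntz--Krieger relations class by class, and requiring all words in the edges and their adjoints to be partial isometries, one obtains the \textit{tame} $C^*$-algebra $\cO(E,C)$ of Ara and Exel \cite{AE,AE2}. It is the full crossed product of a partial action of a free group on a space of labelled trees \cite{AE,Lolk1}. The class contains nuclear algebras, such as those of ordinary finite graphs, as well as non-exact ones, such as $C^*(\F_2)$ and the algebras studied by Ara, Exel and Katsura \cite{AEK}.

Lolk \cite[Theorem 5.1]{Lolk2} proved that nothing lies in between. Nuclearity, exactness, equality of the full and reduced algebras, and amenability of all stabilisers are each equivalent to a property of the graph, Condition (N). The hard part is to deduce nuclearity from this condition. His proof, the only one we know of, splits the graph into a branching and a branch free part. On the first, he sorts the edges into four types and checks, case by case, that certain local orientations extend to a global one. On the second, he reduces to finite graphs, removes an acyclic part and inducts on the number of classes of cycles. The pieces are reassembled by means of ideals, Morita equivalences and extensions.

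In this paper, we treat the whole graph at once, whether finite or infinite. We first restate Condition (N) as a bound: no vertex has more than two \textit{reflecting gates} (Lemma~\ref{lem:N}). We then order the edges and their inverses compatibly with reachability. Comparing each of them with its own inverse makes it \textit{downhill}, \textit{level} or \textit{uphill} (Lemma~\ref{lem:slope}). This can be done in any separated graph, so there are no local choices to reconcile. Condition (N) is needed only to see that the level edges in each tree form disjoint intervals. Two walkers who descend for as long as they can, and then part ways along such an interval, trace out an approximately invariant mean (Theorem~\ref{thm:mean}).

Several ideas are taken from elsewhere. The ordering device is the one with which Aspvall, Plass and Tarjan \cite{APT} solve $2$-satisfiability. Its outcome here is a three-valued variant of the orientations of Ara and Lolk \cite{AL,Lolk2}. Averaging along rays is the usual proof that a free group acts amenably on its boundary \cite[Section 5.1]{BO}, and Lolk averages along rays and along lines in separate parts of his argument. The connection between amenability and a choice of one or two ends of a tree is familiar from Adams \cite{Adams}. Our construction of free stabilisers is a version of Lolk's, phrased with labelled graphs in the manner of Stallings \cite{Stallings}, and the word ``gate'' comes from train tracks \cite{BH}.

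Section~1 fixes notation, and Section~2 collects the general facts about crossed products that we need. Section~3 proves that Condition (N) is necessary and Section~4 that it is sufficient. The main theorem (Theorem~\ref{thm:main}) follows in Section~5. No result of \cite{Lolk2} is used.

\section{Preliminary definitions}

Our conventions are those of \cite{Lolk2}; in particular, paths are read from right to left.

\begin{definition}
A \textit{finitely separated graph} $(E,C)$ consists of a directed graph $E=(E^0,E^1,r,s)$ and, for each $v\in E^0$, a partition $C_v$ of $r^{-1}(v)$ into finite non-empty sets. A \textit{letter} is an edge $e$ or a formal inverse $e^{-1}$, where $s(e^{-1})=r(e)$ and $r(e^{-1})=s(e)$. The \textit{gates} at $v$ are the sets
\[
\{e\} \text{ for } e\in s^{-1}(v) \qquad\text{and}\qquad X^{-1} \text{ for } X\in C_v .
\]
They are finite, and they partition the letters with source $v$. We write $D(a)$ for the gate containing the letter $a$. \exend
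\end{definition}

\begin{definition}
A \textit{path} from $s(a_1)$ to $r(a_m)$ is a non-empty word $\alpha=a_m\cdots a_1$ of letters with $s(a_{i+1})=r(a_i)$ for $i<m$. It \textit{leaves} through the gate $D(a_1)$ and \textit{arrives} through the gate $D(a_m^{-1})$. It is \textit{admissible} if
\[
D(a_{i+1})\ne D(a_i^{-1})\quad\text{for all } i<m,
\]
that is, if it has no subword $ee^{-1}$, and no subword $e^{-1}f$ with $e$ and $f$ in the same class. A \textit{closed path} at $v$ is an admissible path from $v$ to $v$. It is \textit{base-simple} if $r(a_i)\neq v$ for all $i<m$. \exend
\end{definition}

Inverting a path preserves admissibility and exchanges its two gates. If $\alpha$ and $\beta$ are admissible and $\beta$ starts where $\alpha$ ends, then $\beta\alpha$ is admissible unless $\beta$ leaves through the gate through which $\alpha$ arrives.

\begin{example}\label{ex}
We will follow a small graph, adapted from the running example of \cite{Lolk2}, through the proof. It has edges $e_0,e_1\colon u\to w$, edges $f_0,f_1\colon v\to w$, an edge $p\colon w\to z$ and two loops $q_0,q_1$ at $z$. The classes are $\{e_0,e_1\}$, $\{f_0,f_1\}$ and $\{p,q_0,q_1\}$. Thus $u$ and $v$ have two gates each, while $w$ and $z$ have three. \exend
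\end{example}

\begin{definition}[{\cite[Definition 2.6]{Lolk1}}]
Let $\F$ be the free group on $E^1$, with word length $|\cdot|$. For $x\in\xi\subset\F$, let $\xi_x$ be the set of letters $a$ with $ax\in\xi$. A \textit{configuration} at $v\in E^0$ is a set $\xi\subset\F$ such that
\begin{enumerate}
\item[(a)] $1\in\xi$, and if a reduced word $a_m\cdots a_1$ lies in $\xi$, then so does $a_i\cdots a_1$ for each $i<m$;
\item[(b)] for each $x\in\xi$, there is a vertex $u$, equal to $v$ when $x=1$, such that $\xi_x$ consists of exactly one letter from each gate at $u$.
\end{enumerate}
The configurations at $v$ form a compact set $\Omega(v)\subset\{0,1\}^{\F}$, and $\Omega=\Omega(E,C)$ is the topological disjoint union of these sets. The partial action $\theta=\theta^{(E,C)}\colon\F\act\Omega$ is given by
\[
\Omega_g=\{\xi\in\Omega\mid g^{-1}\in\xi\},\qquad \theta_g\colon\Omega_{g^{-1}}\to\Omega_g,\qquad \theta_g(\xi)=\xi g^{-1}.
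\]
The \textit{stabiliser} of $\xi$ is the group $\{g\in\xi\mid \xi g^{-1}=\xi\}$. \exend
\end{definition}

We regard a configuration $\xi$ as a tree and call its elements \textit{nodes}. For each $a\in\xi_x$, an edge labelled $a$ runs from $x$ to $ax$, and its reverse is labelled $a^{-1}$. By (b), the labels along a walk in $\xi$ form a path. For $g\in\xi$, the map $y\mapsto yg^{-1}$ is a label-preserving isomorphism $\xi\to\theta_g(\xi)$ that sends $g$ to $1$.

We use the tame algebras only in the form
\[
\cO(E,C)\cong C_0(\Omega(E,C))\rtimes\F,\qquad \cO^r(E,C)=C_0(\Omega(E,C))\rtimes_r\F .
\]
The first formula is \cite[Theorem 2.10]{Lolk1}, which extends a result of \cite{AE} to all finitely separated graphs. The second is the definition of the \textit{reduced} tame algebra.

\section{Nuclear and exact partial crossed products}

Nothing in this section is specific to graphs, or new. Let $\theta\colon G\act\Omega$ be any partial action of a discrete group on a locally compact Hausdorff space. Its crossed products are densely spanned by the elements $f\delta_g$ with $f\in C_0(\Omega_g)$. We quote the following from Exel's book, where it is proved for Fell bundles.

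\begin{theorem}[{\cite[20.4 and 25.10--25.12]{Exel}}]\label{thm:exel}\leavevmode
\begin{enumerate}
\item[\textup{(a)}] Suppose that there is a net of finitely supported functions $c_i\colon G\to C_0(\Omega)$ with $\sup_i\|\sum_h c_i(h)^*c_i(h)\|<\infty$ and
\[
\sum_{h\in G} c_i(gh)^*\,(f\delta_g)\,c_i(h)\to f\delta_g
\]
for all $g\in G$ and $f\in C_0(\Omega_g)$. Then $C_0(\Omega)\rtimes G$ is nuclear.
\item[\textup{(b)}] If $C_0(\Omega)\rtimes_r G$ is nuclear, then the regular representation $C_0(\Omega)\rtimes G\to C_0(\Omega)\rtimes_r G$ is an isomorphism.
\item[\textup{(c)}] If $G$ is exact, then so is $C_0(\Omega)\rtimes_r G$.
\end{enumerate}
\end{theorem}

We also use the standard facts that free groups are exact, that the full group algebra $C^*(\F_2)$ is not exact, that exactness passes to subalgebras, and that nuclearity and exactness pass to quotients; see \cite[Sections 3.7, 5.1 and 9.4]{BO}.

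Part (a) will be applied in the following form.

\begin{lemma}\label{lem:criterion}
For $n\ge1$, let $\xi\mapsto m_n^\xi$ be a locally constant map from $\Omega$ to the finitely supported probability measures on $G$. Suppose that
\[
\varepsilon_n(g):=\sup_{\xi\in\Omega_{g^{-1}}}\ \sum_{y\in G}\big|m_n^\xi(y)-m_n^{\theta_g(\xi)}(yg^{-1})\big|\to0
\]
for every $g\in G$ with non-empty domain. Then $C_0(\Omega)\rtimes G$ is nuclear.
\end{lemma}

\begin{proof}
Take an approximate unit of compactly supported functions $u_j\colon\Omega\to[0,1]$, and set $c_{n,j}(h)(\xi):=u_j(\xi)\,m_n^\xi(h^{-1})^{1/2}$. Since $m_n$ takes finitely many values on the support of $u_j$, the function $c_{n,j}$ is finitely supported. Moreover, $\sum_h c_{n,j}(h)^2=u_j^2\le1$. The sum displayed in Theorem~\ref{thm:exel}(a) equals $u_j(k_nf\delta_g)u_j$, where
\[
k_n(\xi)=\sum_{y\in G}\Big(m_n^\xi(y)\,m_n^{\theta_{g^{-1}}(\xi)}(yg)\Big)^{1/2}\qquad(\xi\in\Omega_g).
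\]
From $s+t-|s-t|\le2\sqrt{st}\le s+t$ we get $1-\frac12\varepsilon_n(g^{-1})\le k_n\le1$. Hence the sum converges to $f\delta_g$.
\end{proof}

The obstruction to exactness is due to Ara, Exel and Katsura \cite[Proposition 7.1(i)]{AEK}. We include a proof of the case we need.

\begin{lemma}\label{lem:nonexact}
If some $\xi\in\Omega$ is fixed by a subgroup $H\cong\F_2$ of $G$, then $C_0(\Omega)\rtimes G$ is not exact.
\end{lemma}

\begin{proof}
Induce the universal representation of $H$ to a unitary representation $W$ of $G$ on $\bigoplus_{xH\in G/H}\mathcal{K}_{xH}$. Let $\pi(f)$ act on $\mathcal{K}_{xH}$ as the scalar $f(\theta_x(\xi))$, or as $0$ if $\theta_x(\xi)$ is undefined. Then $W_g^*\pi(f)W_g=\pi(f\circ\theta_g)$ for $f\in C_0(\Omega_g)$, so $f\delta_g\mapsto\pi(f)W_g$ defines a representation of $C_0(\Omega)\rtimes G$. Let $h_1,h_2$ generate $H$, and choose $f_i\in C_0(\Omega_{h_i})$ with $f_i(\xi)=1$. The subspace $\mathcal{K}_H$ reduces $\pi(f_i)W_{h_i}$, which acts on it as $W_{h_i}$. So the subalgebra generated by $f_1\delta_{h_1}$ and $f_2\delta_{h_2}$ has the non-exact quotient $C^*(H)$.
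\end{proof}

\section{Condition (N) and reflecting gates}

From now on, $(E,C)$ is a finitely separated graph. Here is Lolk's condition; his two types of local orientation correspond to our two kinds of gate.

\begin{definition}[{\cite[Definitions 3.1 and 3.4]{Lolk2}}]
A vertex $v$ is \textit{branching} if there are at least three gates at $v$ through which some closed path leaves. A gate $D$ at $v$ is a \textit{local orientation} if every base-simple closed path at $v$ leaves or arrives through $D$. \textit{Condition} (N) requires a local orientation at every branching vertex. \exend
\end{definition}

\begin{definition}
A gate is \textit{reflecting} if some closed path both leaves and arrives through it. \exend
\end{definition}

\begin{lemma}\label{lem:N}
Condition \textup{(N)} holds if and only if every vertex has at most two reflecting gates.
\end{lemma}

\begin{proof}
Suppose that $v$ is branching and has no local orientation. Let $\alpha$ be a closed path at $v$, leaving through $D$ and arriving through $D'$. As $D'$ is not a local orientation, some closed path $\beta$ at $v$ neither leaves nor arrives through $D'$. Then $\alpha^{-1}\beta\alpha$ is admissible, which shows that $D$ is reflecting. Since $v$ is branching, this applies to at least three gates $D$.

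Conversely, suppose that $v$ has three reflecting gates, so that it is branching. Given any gate $D$ at $v$, there is a closed path $\alpha$ at $v$ that neither leaves nor arrives through $D$. Cut it into base-simple closed paths, $\alpha=\alpha_m\cdots\alpha_1$, and take the least $i$ such that $\alpha_i$ does not arrive through $D$. Either $i=1$ or $\alpha_{i-1}$ arrives through $D$, and in both cases $\alpha_i$ does not leave through $D$. So $D$ is not a local orientation.
\end{proof}

\begin{cexample}
Once an admissible path has used $p$, $q_0$ or $q_1$, it can only continue with $q_0$ and $q_1$. The gates $\{p\}$, $\{q_0\}$ and $\{q_1\}$ are therefore not reflecting, and Condition (N) holds. \exend
\end{cexample}

Three reflecting gates at one vertex lead directly to a large stabiliser.

\begin{proposition}\label{prop:free}
If Condition \textup{(N)} fails, then some configuration is fixed by a subgroup $H\cong\F_2$ of $\F$.
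\end{proposition}

\begin{proof}
By Lemma~\ref{lem:N}, there are distinct gates $D_1,D_2,D_3$ at a vertex $v$ and closed paths $\alpha_i$ leaving and arriving through $D_i$. Join two distinct nodes $o$ and $o'$ by three otherwise disjoint arcs, subdivided and labelled so as to spell $\alpha_1,\alpha_2,\alpha_3$ from $o$ to $o'$. Reversed edges carry inverse labels. At each node, the outgoing edges have labels in distinct gates at one vertex of $E$. This holds at $o$ and $o'$ because the $D_i$ are distinct, and elsewhere by admissibility.

For every gate that is missing at a node, attach an outgoing edge, labelled by a letter of that gate and ending in a new node. Do the same at the new nodes, and continue inductively. In the resulting graph $K$, each node has exactly one outgoing edge for each gate at its vertex. We have only attached trees, so $\pi_1(K,o)\cong\F_2$.

Let $\xi\subset\F$ be the set of elements spelled by walks in $K$ from $o$, and let $H$ be the subgroup of those spelled by walks from $o$ to $o$. Since the edges leaving a node have distinct labels, a walk from $o$ is determined by its word, and it backtracks exactly where the word cancels. Thus $\xi$ is a copy of the universal cover of $K$ as a labelled tree, so $\xi\in\Omega(v)$, and $H\cong\pi_1(K,o)$. Finally, $H\subset\xi$, and concatenating walks gives $\xi H=\xi$. So $H$ fixes $\xi$.
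\end{proof}

\section{Slopes and approximately invariant means}

We now turn to sufficiency. Note that the first step does not assume Condition (N).

\begin{lemma}\label{lem:slope}
The letters can be partitioned into \emph{downhill}, \emph{level} and \emph{uphill} ones so that
\begin{enumerate}
\item[\textup{(a)}] inversion exchanges downhill and uphill letters and preserves level ones;
\item[\textup{(b)}] if $a$ is downhill, then all letters in the other gates at $s(a)$ are uphill;
\item[\textup{(c)}] if $a$ is level, then $D(a)$ is reflecting.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a\preceq b$ if some admissible path has first letter $a$ and last letter $b$. This is a preorder, since admissibility only concerns consecutive letters. Let $\kappa(a)$ be the class of $a$ under the equivalence relation $a\preceq b\preceq a$. The classes are partially ordered by $\preceq$, and we extend this to a total order $\le$, as one can for any partial order \cite{Szpilrajn}. Call $a$ downhill, level or uphill according to whether
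\[
\kappa(a)<\kappa(a^{-1}),\qquad \kappa(a)=\kappa(a^{-1})\qquad\text{or}\qquad\kappa(a)>\kappa(a^{-1}).
\]
Then (a) is clear. If $a$ and $b$ lie in different gates at one vertex, then $ab^{-1}$ and $ba^{-1}$ are admissible. For downhill $a$, this gives
\[
\kappa(b^{-1})\le\kappa(a)<\kappa(a^{-1})\le\kappa(b),
\]
which proves (b). If $a$ is level, then some admissible path begins with $a$ and ends with $a^{-1}$. It is closed, and it leaves and arrives through $D(a)$, which proves (c).
\end{proof}

\begin{cexample}
Here the classes are already totally ordered:
\[
\{q_0^{-1},q_1^{-1}\}<\{p^{-1}\}<\{e_0^{\pm1},e_1^{\pm1},f_0^{\pm1},f_1^{\pm1}\}<\{p\}<\{q_0,q_1\}.
\]
The first two are downhill and the third is level. In a configuration, one either descends forever along the letters $q_i^{-1}$, or reaches a bi-infinite line of level edges. \exend
\end{cexample}

\begin{theorem}\label{thm:mean}
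Suppose that $(E,C)$ satisfies Condition \textup{(N)}. For each $n\ge1$, there is a locally constant map $\xi\mapsto m_n^\xi$ from $\Omega(E,C)$ to the finitely supported probability measures on $\F$ such that
\[
\sum_{y\in\F}\big|m_n^\xi(y)-m_n^{\theta_g(\xi)}(yg^{-1})\big|\le\frac{2|g|}{n}\qquad\text{whenever } g\in\xi .
\]
In particular, $\cO(E,C)$ is nuclear.
\end{theorem}

\begin{proof}
Partition the letters as in Lemma~\ref{lem:slope}, and let $\xi$ be a configuration. Call a node $x$ \textit{steep} if $\xi_x$ contains a downhill letter, and \textit{flat} otherwise. Recall that $\xi_x$ has one letter from each gate at some vertex. By Lemma~\ref{lem:slope}(b), a steep node has exactly one outgoing downhill edge and no level edge. By Lemma~\ref{lem:slope}(c) and Lemma~\ref{lem:N}, a flat node has at most two level edges. The flat nodes and level edges therefore form a forest with all degrees at most two. Identify each of its components with an interval of $\mathbb{Z}$, possibly unbounded or a single point.

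To each node $x$ we assign two sequences of nodes $(x_k^+)_{k\ge0}$ and $(x_k^-)_{k\ge0}$ with $x_0^\pm=x$. If $x$ is flat and lies in the interval $I$, set
\[
x_k^+:=\min(x+k,\sup I)\qquad\text{and}\qquad x_k^-:=\max(x-k,\inf I).
\]
If $x$ is steep and its downhill edge ends in $y$, set $x_{k+1}^\pm:=y_k^\pm$, by recursion on $k$. In words, both sequences descend for as long as they can. If they reach an interval, they follow it in opposite directions, and each comes to rest if it reaches the end it is heading for. Other identifications of the intervals can only exchange the two sequences, so the probability measure
\[
\mu_n^{\xi,x}:=\frac1{2n}\sum_{k=0}^{n-1}\big(1_{\{x_k^+\}}+1_{\{x_k^-\}}\big)
\]
depends only on $n$, the labelled tree $\xi$ and the node $x$. Put $m_n^\xi:=\mu_n^{\xi,1}$.

Let $x$ and $y$ be adjacent nodes. After exchanging them if necessary, either the edge from $x$ to $y$ is downhill, or it is level and $y=x+1$. In the first case $y_k^\pm=x_{k+1}^\pm$. In the second, $y_k^+=x_{k+1}^+$ and $x_k^-=y_{k+1}^-$. Either way, the difference of the two sums telescopes to four terms, so
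\[
\|\mu_n^{\xi,x}-\mu_n^{\xi,y}\|_1\le 2/n .
\]
A node $g\in\xi$ is at distance $|g|$ from $1$, whence $\|\mu_n^{\xi,1}-\mu_n^{\xi,g}\|_1\le 2|g|/n$. This is the required estimate, because the isomorphism $y\mapsto yg^{-1}$ from $\xi$ to $\theta_g(\xi)$ gives $\mu_n^{\xi,g}(y)=m_n^{\theta_g(\xi)}(yg^{-1})$.

It remains to see that $m_n$ is locally constant on each $\Omega(v)$. At any vertex, the letters that are not uphill lie in at most two gates: in a single gate if one of them is downhill, and in the reflecting gates otherwise. Gates are finite, so only finitely many paths from $v$ have length at most $n$ and no uphill letter. Let $P\subset\F$ be the finite set of elements they represent. The two sequences starting from $1\in\xi$ never move uphill, and, up to exchanging them, their next moves are determined by their previous moves and by the downhill and level letters available at their current nodes. For $\xi\in\Omega(v)$, the measure $m_n^\xi$ thus depends only on $\xi\cap P$.

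Nuclearity now follows from Lemma~\ref{lem:criterion}.
\end{proof}

\section{The main theorem and examples}

All six conditions of Lolk's theorem now fit into one cycle of implications.

\begin{theorem}[{\cite[Theorem 5.1]{Lolk2}}]\label{thm:main}
The following conditions on a finitely separated graph $(E,C)$ are equivalent:
\begin{enumerate}
\item[\textup{(1)}] Condition \textup{(N)} holds.
\item[\textup{(2)}] The regular representation maps $\cO(E,C)$ isomorphically onto $\cO^r(E,C)$.
\item[\textup{(3)}] $\cO^r(E,C)$ is nuclear.
\item[\textup{(4)}] $\cO(E,C)$ is nuclear.
\item[\textup{(5)}] $\cO(E,C)$ is exact.
\item[\textup{(6)}] All stabilisers of $\theta^{(E,C)}$ are amenable, or equivalently, trivial or infinite cyclic.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:mean} gives $(1)\Rightarrow(4)$, and $(4)\Rightarrow(3)$ holds because nuclearity passes to quotients. Parts (b) and (c) of Theorem~\ref{thm:exel} give $(3)\Rightarrow(2)\Rightarrow(5)$. A subgroup of $\F$ is free, so it is either trivial or infinite cyclic, or else it contains $\F_2$ and is not amenable. Hence $(5)\Rightarrow(6)$ by Lemma~\ref{lem:nonexact}, and $(6)\Rightarrow(1)$ by Proposition~\ref{prop:free}.
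\end{proof}

We close by seeing what the argument does in two familiar cases.

\begin{example}
Suppose that each $C_v$ has at most one class, so that $\cO(E,C)$ is an ordinary graph $C^*$-algebra. An inverse edge never comes after an edge in an admissible path, so no gate $\{e\}$ is reflecting and Condition (N) holds. In Lemma~\ref{lem:slope}, we may take all inverse edges to be downhill and all edges to be uphill. Both sequences then run backwards along the boundary path determined by the configuration, and come to rest if they meet a source. In particular, sources need no separate treatment. \exend
\end{example}

\begin{example}
Let $E$ have two vertices $u$ and $v$, with all edges running from $u$ to $v$ and divided into two classes of sizes $m,n\ge2$. This graph gives the $(m,n)$-dynamical system of \cite{AEK}. For any edge $e$ and distinct edges $f,f'$ of the other class, $e^{-1}f'f^{-1}e$ is a closed path. All $m+n$ gates at $u$ are therefore reflecting, and $\cO(E,C)$ is not exact, as first shown in \cite[Theorem 7.2]{AEK}. \exend
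\end{example}

\begin{thebibliography}{99}

\bibitem{Adams} S.~Adams, \textit{Trees and amenable equivalence relations}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 1--14.

\bibitem{AE} P.~Ara and R.~Exel, \textit{Dynamical systems associated to separated graphs, graph algebras, and paradoxical decompositions}, Adv. Math. \textbf{252} (2014), 748--804.

\bibitem{AE2} P.~Ara and R.~Exel, \textit{$K$-theory for the tame $C^*$-algebra of a separated graph}, J. Funct. Anal. \textbf{269} (2015), 2995--3041.

\bibitem{AEK} P.~Ara, R.~Exel and T.~Katsura, \textit{Dynamical systems of type $(m,n)$ and their $C^*$-algebras}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 1291--1325.

\bibitem{AL} P.~Ara and M.~Lolk, \textit{Convex subshifts, separated Bratteli diagrams, and ideal structure of tame separated graph algebras}, Adv. Math. \textbf{328} (2018), 367--435.

\bibitem{APT} B.~Aspvall, M.~F.~Plass and R.~E.~Tarjan, \textit{A linear-time algorithm for testing the truth of certain quantified Boolean formulas}, Inform. Process. Lett. \textbf{8} (1979), 121--123.

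\bibitem{BH} M.~Bestvina and M.~Handel, \textit{Train tracks and automorphisms of free groups}, Ann. of Math. (2) \textbf{135} (1992), 1--51.

\bibitem{BO} N.~P.~Brown and N.~Ozawa, \textit{$C^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. \textbf{88}, Amer. Math. Soc., 2008.

\bibitem{Exel} R.~Exel, \textit{Partial dynamical systems, Fell bundles and applications}, Math. Surveys Monogr. \textbf{224}, Amer. Math. Soc., 2017; arXiv:1511.04565.

\bibitem{Lolk1} M.~Lolk, \textit{Exchange rings and real rank zero $C^*$-algebras associated with finitely separated graphs}, arXiv:1705.04494.

\bibitem{Lolk2} M.~Lolk, \textit{On nuclearity and exactness of the tame $C^*$-algebras associated with finitely separated graphs}, arXiv:1705.04500.

\bibitem{Stallings} J.~R.~Stallings, \textit{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\bibitem{Szpilrajn} E.~Szpilrajn, \textit{Sur l'extension de l'ordre partiel}, Fund. Math. \textbf{16} (1930), 386--389.

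\end{thebibliography}

\end{document}
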